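\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sn}{\,{\rm sn}}
\newcommand{\cn}{\,{\rm cn}}
\newcommand{\dn}{\,{\rm dn}}
\newcommand{\cJ}{{\cal J}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{2cm}
\centerline{\Large\bf Quantum Spectrum of the Finite-Size}
\vskip0.3cm
\centerline{\Large\bf Boundary Giant Magnons}
\vspace{2cm}
\centerline{ABSTRACT}
\vspace{0.75cm}
\noindent
We quantize the open string on the $Z=0$ giant graviton at finite angular momentum $J$. With the boundary conditions of the D3-brane, we find all the boson and fermion frequencies and the one-loop energy for any value of $J/g$, where $g=\sqrt\lambda/4\pi$. The fermion zero modes are lifted at finite $J$, but their 256 states remain degenerate in $E-J$ as one long multiplet. At large $J$ the one-loop correction decays with half the classical exponent, and the semiclassical expansion fails at $J\simeq4g\ln g$. In this region the lowest levels are Mathieu characteristic values. They reproduce the one-loop energy on one side and the boundary L\"uscher correction on the other. For the $Y=0$ brane the boundary conditions exclude fermion zero modes.
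\end{titlepage}

\section{Introduction}

The spectrum of the planar ${\cal N}=4$ super-Yang-Mills (SYM) theory, and of the dual strings on AdS$_5\times S^5$, is built from magnons whose 16 states form a short multiplet of $SU(2|2)^2$ \cite{Beisert}. At strong coupling a magnon is a soliton of the string \cite{HM1}. At infinite $J$, its 16 states come from fermion zero modes \cite{Minahan} and its one-loop energy vanishes \cite{PS}.

Open strings on maximal giant gravitons were added to this picture in Ref.~\cite{HM2}. On the $Z=0$ brane each end of the string carries a boundary magnon, while on the $Y=0$ brane it does not. In Ref.~\cite{Bak}, the finite-size classical solutions were given, and the 256 lowest states of the $Z=0$ brane were obtained from static fermion modes. The boundary conditions of the fermions were partly assumed there, and their clarification was left as an open problem. The energy was computed classically.

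Further classical solutions were found in Ref.~\cite{CB}. The boundary L\"uscher formula for the $Z=0$ brane was constructed in Ref.~\cite{CY} and evaluated at weak coupling. For the $Y=0$ brane, finite-size corrections were studied in Refs.~\cite{Bajnok}. For closed folded strings, including the one on $S^2$, one-loop energies were computed from Lam\'e operators in Refs.~\cite{Beccaria}, whose method we shall adapt. To our knowledge, no quantum finite-size correction for the $Z=0$ brane has been obtained at strong coupling.

In this note, we shall first impose the D3-brane boundary conditions and solve the whole fluctuation problem at finite $J$. The static modes of Ref.~\cite{Bak} violate these conditions at every finite $J$, and we find the modes which replace them. We then obtain the one-loop energy for arbitrary $J/g$, given in (\ref{E1}). It overtakes the classical finite-size correction at $J\simeq4g\ln g$. We solve this region by quantizing the bosonic zero modes of the two ends, with the result (\ref{mathieu}). Beyond it the correction is of order $g^3e^{-J/g}$ instead of the classical $g\,e^{-J/2g}$. We recover its coefficient independently from the formula of Ref.~\cite{CY}.

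\section{Boundary states}

We recall the facts that we need from Ref.~\cite{HM2}. The $Z=0$ brane is dual to $\det Z$. An open string is attached by replacing one entry of the determinant with a word $\chi_LZ\cdots Z\chi_R$. We measure $E$ and $J$ relative to the brane.

The brane preserves sixteen real supercharges, which generate $SU(2|2)^2$ and commute with $E-J$. Eight complex combinations carry $(E,J)=(\frac12,\frac12)$, and their conjugates carry $(-\frac12,-\frac12)$. At $J=\infty$ each end lies in a short multiplet of the centrally extended algebra, with $16n^2$ states of energy
\begin{equation}
E_B(n)=\sqrt{n^2+4g^2}\,,\qquad n=1,2,\ldots \label{EB}
\end{equation}
The central extensions of the two ends cancel in a physical state. The 256 lowest states have $n=1$ at both ends.

The $Y=0$ brane is dual to $\det Y$. Its open string vacuum is the single operator in which one entry is replaced with $Z^J$.

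\section{The classical string}

We write $Z=\sin\theta\,e^{i\phi}$ and denote the other four coordinates of $S^5$ by $\cos\theta\,{\bf n}$, with ${\bf n}\in S^3$. The brane is at $\theta=0$, and the string tension is $2g$. In the conformal gauge, the solution of Ref.~\cite{Bak} has constant ${\bf n}$ and
\begin{equation}
t=\tau\,,\quad\phi=\omega\tau\,,\quad\sin\theta=k\sn(\omega\sigma,k)\,,\quad0\le\sigma\le L=2kK(k)\,,
\end{equation}
where $k=1/\omega<1$. Let $\alpha={\rm am}(\omega\sigma,k)$, which runs from $0$ to $\pi$. We shall use
\begin{equation}
m\equiv\sin\alpha=\omega\sin\theta\,,\quad\theta'=\cos\alpha\,,\quad\alpha'=\omega\cos\theta\,,\quad m'^2=(1-m^2)(\omega^2-m^2)\,, \label{ids}
\end{equation}
and the abbreviations
\begin{equation}
\delta=\sqrt{\omega^2-1}\,,\qquad\Omega_\pm=\frac{\omega\pm1}2\,.
\end{equation}
The charges are
\begin{equation}
E_{\rm cl}=2gL\,,\qquad J=2g\cJ\,,\qquad\omega\cJ=\int_0^Lm^2d\sigma\,,
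\end{equation}
and $dE_{\rm cl}=\omega\,dJ$. For long strings one has $L=\cJ+2+O(L\delta^2)$ and $\delta^2=16e^{-L}[1+O(L\delta^2)]$, so that
\begin{equation}
E_{\rm cl}-J=4g-16g\,e^{-2-J/2g}+\cdots\,. \label{cl}
\end{equation}
The background is static in the frame rotating with $\phi$. The frequencies below are therefore quanta of $E-\omega J$, or equivalently of $E-E_{\rm cl}(J)$.

\section{Fermion modes}

Let $\vartheta^1,\vartheta^2$ be the two Majorana-Weyl spinors, and let $\epsilon$ be the antisymmetric matrix acting on this doublet, with $\epsilon^{12}=1$. The linearized equations of motion are \cite{MT,Bak}
\begin{equation}
\rho_-[(D_0+D_1)\vartheta]^1=0\,,\quad\rho_+[(D_0-D_1)\vartheta]^2=0\,,\quad D_a={\cal D}_a+\tfrac12\epsilon\,\Gamma_{01234}\rho_a\,.
\end{equation}
Here $\rho_\pm=\rho_0\pm\rho_1$, with $\rho_0=\Gamma_0+m\Gamma_\phi$ and $\rho_1=\theta'\Gamma_\theta$, and ${\cal D}_a$ contains the spin connection. Define
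\begin{equation}
G=\Gamma_{\phi\theta}\,,\qquad\Pi=\Gamma_{1234}\,,\qquad\Gamma_+=\Gamma_0+\Gamma_\phi\,,\qquad\beta=\alpha-\frac\pi2\,,
\end{equation}
so that $G^2=-1$ and $\Pi^2=1$. By (\ref{ids}),
\begin{equation}
\rho_\pm=e^{\pm\beta G/2}\,\Gamma_+\,e^{\mp\beta G/2}\,,\qquad{\cal D}_0\pm{\cal D}_1=\partial_\tau\pm\partial_\sigma+\tfrac12\beta'G\,.
\end{equation}
The $\kappa$-invariant fields
\begin{equation}
\psi^1=e^{\beta G/2}\rho_-\vartheta^1\,,\qquad\psi^2=e^{-\beta G/2}\rho_+\vartheta^2
\end{equation}
are annihilated by $\Gamma_+$ and have eight real components each. We use $\rho_\mp\Gamma_{01234}\rho_\pm=-2m\Gamma_{01234}\Gamma_\phi\rho_\pm$, together with $\Gamma_{01234}\Gamma_\phi=\Pi$ on the kernel of $\Gamma_+$. The equations become
\begin{equation}
(\partial_\tau+\partial_\sigma)\psi^1=m\Pi\psi^2\,,\qquad(\partial_\tau-\partial_\sigma)\psi^2=-m\Pi\psi^1\,. \label{dirac}
\end{equation}
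In terms of $u=\psi^1+\Pi\psi^2$ and $v=\psi^1-\Pi\psi^2$, they are eight copies of
\begin{equation}
\dot u=-v'-mv\,,\qquad\dot v=-u'+mu\,. \label{uv}
\end{equation}

At an end of the string, $\kappa$-symmetry requires $\vartheta=\Gamma_\kappa\vartheta$, where $\Gamma_\kappa$ is the matrix which selects the supersymmetries of the brane \cite{bc}. For a D3-brane without worldvolume flux, $\Gamma_\kappa$ is $\pm\epsilon$ times the product of the four tangent gamma matrices. By the Weyl condition, this product may be replaced, up to a sign, with that of the six normal ones.

\subsection{Modes for the $Z=0$ boundary}

Here $\Gamma_\kappa=\pm\epsilon\Pi G$. It commutes with $G$, so it has the same form in the rotating frame as in a Cartesian frame at $\theta=0$. To fix the sign, consider the Killing spinors at fixed ${\bf n}$ and at the center of AdS$_5$,
\begin{equation}
\eta=e^{-\frac\theta2\epsilon\,\Gamma_{01234}\Gamma_\theta}\;e^{\frac t2\epsilon\Pi}\;e^{-\frac\phi2G}\,\eta_0\,. \label{killing}
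\end{equation}
Those preserved by $\det Z$ commute with $E-J$. They depend on $t$ and $\phi$ only through $t-\phi$, which means $\epsilon\Pi\eta_0=G\eta_0$. Hence the boundary condition is
\begin{equation}
\vartheta^1=-\Pi G\,\vartheta^2\,.
\end{equation}
At the ends $m=0$, so that $\rho_-\Pi G=\Pi G\rho_+$. This gives $\psi^1=-Ge^{\beta G}\Pi\psi^2$. Since $\beta=-\pi/2$ at the left end and $\beta=\pi/2$ at the right end, we obtain
\begin{equation}
u(0)=0\,,\qquad v(L)=0\,. \label{bcuv}
\end{equation}

The static solutions of (\ref{uv}) are
\begin{equation}
u\propto\dn\,\omega\sigma-k\cn\,\omega\sigma\,,\qquad v\propto\dn\,\omega\sigma+k\cn\,\omega\sigma\,.
\end{equation}
These are the profiles of Ref.~\cite{Bak}. For $k<1$ they vanish nowhere. Therefore there is no fermion zero mode at any finite $J$.

Setting $u=U\sin\Omega\tau$ and $v=V\cos\Omega\tau$, we have
\begin{equation}
U'-mU=\Omega V\,,\qquad V'+mV=-\Omega U\,. \label{UV}
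\end{equation}
Together with (\ref{bcuv}), this is the Sturm-Liouville problem
\begin{equation}
-U''+W_FU=\Omega^2U\,,\qquad W_F=m^2+m'\,,\qquad U(0)=U'(L)=0\,. \label{WF}
\end{equation}
One solution is
\begin{equation}
U=\sin\frac{\alpha-\theta}2\,,\qquad V=\cos\frac{\alpha+\theta}2\,,\qquad\Omega=\Omega_-=\frac{\omega-1}2\,. \label{gold}
\end{equation}
To check it, insert $2m=\omega\sin\theta+\sin\alpha$ in (\ref{UV}) and use (\ref{ids}). It has no interior node, so it is the lowest mode. As $J\to\infty$, $\Omega_-\simeq4e^{-L}$, and $V$ and $U$ tend to the left and the right zero modes of Ref.~\cite{Bak}.

These modes are the Goldstinos of the brane supersymmetries. Indeed, the sixteen preserved spinors (\ref{killing}) solve the equations and the boundary conditions, and their time dependence is $e^{-\Omega_-\tau G}$. None of them is pure gauge. If $\rho_-\eta^1$ vanished at $\sigma=0$ for all $\tau$, both $\Gamma_0-\Gamma_\theta$ and $\Gamma_0+\Gamma_\theta$ would annihilate $\eta_0^1$, forcing $\eta_0=0$. They thus span the sixteen real solutions of frequency $\Omega_-$. The norm is
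\begin{equation}
\int_0^L(U^2+V^2)\,d\sigma=\int_0^L(1-\sin\alpha\sin\theta)\,d\sigma=\frac{E_{\rm cl}-J}{2g}\,,
\end{equation}
proportional to the central charge $E-J$ as the superalgebra requires.

Quantization gives eight oscillators. Their creation operators are the supercharges with $(E,J)=(-\frac12,-\frac12)$, which raise $E-\omega J$ by exactly $\Omega_-$. They generate $2^8=256$ states, forming one long multiplet whose Fock vacuum is the member of largest $J$. Thus the count of Ref.~\cite{Bak} survives at finite $J$, and the degeneracy in $E-J$ is exact.

\subsection{Modes for the $Y=0$ boundary}

The background is the point-like string with $\theta=\pi/2$, $\omega=1$ and $L=J/2g$. Equations (\ref{dirac}) hold with $m=1$. If $7,8$ are the directions of $Y$, then $\Gamma_\kappa=\pm\epsilon\Pi\Gamma_{78}$. On the two eigenspaces of $\Gamma_{78}$, the condition at both ends is
\begin{equation}
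h\equiv\Pi\psi^2-i\zeta\psi^1=0\,,\qquad\zeta=\pm1\,.
\end{equation}
For the time dependence $e^{-i\Omega\tau}$, (\ref{dirac}) gives
\begin{equation}
h''=(1-\Omega^2)h\,,\qquad h'+i(\Omega+\zeta)h=2(1+\zeta\Omega)\psi^1\,.
\end{equation}
If $h\neq0$, then $\Omega^2=1+(n\pi/L)^2$ with $n\ge1$, and there are eight oscillators for each $n$. If $h\equiv0$, then $\Omega=-\zeta$ and $\psi^1$ is constant, giving four oscillators of unit frequency. So there is no zero mode and the vacuum is unique.

This is the spectrum known from the plane wave \cite{pp}. The bosons have the same $n\ge1$ modes and two constant modes of unit frequency. The zero-point energy $\frac12(2-4)=-1$ accounts for the one $Y$ removed from the determinant.

\section{One-loop energy}

We now return to the $Z=0$ brane.

\subsection{Boson modes}

The four AdS$_5$ fluctuations have unit mass and Dirichlet conditions. The three fields $y=\cos\theta\,\delta{\bf n}$ obey Neumann conditions and
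\begin{equation}
-y''+W_By=\Omega^2y\,,\qquad W_B=2m^2-1\,. \label{WB}
\end{equation}

The oscillations of $t$ are removed by the residual conformal transformations. For $a=\delta\theta$ and $b=\delta\phi$, the Virasoro constraints are
\begin{equation}
\theta'\dot a+km^2b'=0\,,\qquad\theta'a'-\theta''a+km^2\dot b=0\,.
\end{equation}
Eliminating $\dot b$ from the linearized $\theta$ equation, we find
\begin{equation}
\ddot a-m^2(a'/m^2)'+\omega^2a=0\,. \label{aeq}
\end{equation}
Conversely, for $\Omega\neq0$ the second constraint determines $b$, and the first constraint and the $\phi$ equation follow from (\ref{aeq}). Nothing is singular at the fold of the string. The Dirichlet condition $a=0$ implies $a=O(\sigma^3)$ near the left end, so that $b$ is regular there, and likewise at the right end.

Put $y=a'/m$. Then (\ref{aeq}) reads
\begin{equation}
(\Omega^2-\omega^2)\,a=m'y-my'\,.
\end{equation}
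Differentiating it and using $m''=(W_B-\omega^2)m$, we see that $y$ solves (\ref{WB}) with Dirichlet conditions. Every Dirichlet eigenfunction with $\Omega\neq\omega$ gives back an allowed $a$. The lowest one, $y=m$ with $\Omega=\omega$, does not, since $a'=m^2$ is incompatible with $a(0)=a(L)=0$. In its place there is the zero mode $b={\rm const}$, conjugate to $J$.

The allowed modes have $\Omega>\omega$, and they carry positive energy. Indeed, the constraints give
\begin{equation}
\delta p_\theta\,\dot a+\delta p_\phi\,\dot b=2g\left[\dot a^2-(\omega^2-m^2)a^2+\theta'^2y^2\right],
\end{equation}
whose time average is positive for $\Omega>\omega$.

\subsection{Frequencies}

By (\ref{ids}), both potentials satisfy $W'^2=2(W-c)(W^2-d^2)$, with
\begin{equation}
(c,d)_B=(2\omega^2-1,\ 1)\,,\qquad(c,d)_F=\Big(\frac{\omega^2+1}2,\ \omega\Big)\,.
\end{equation}
Set $\Omega^2=-\nu^2$ and $F=\nu^2+\frac12(c-W)$. Direct substitution gives
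\begin{equation}
\frac{F'^2}4-\frac{FF''}2+(W+\nu^2)F^2=\nu^2\Big(\nu^2+\frac{c-d}2\Big)\Big(\nu^2+\frac{c+d}2\Big)\equiv w^2\,.
\end{equation}
This is the condition for $\sqrt F\exp(\pm w\int d\sigma/F)$ to solve $y''=(W+\nu^2)y$.

Let $P=w\int_0^Ld\sigma/F$. Both potentials are even about both ends, so $P$ is half the Floquet exponent over the period $2L$. Its derivative with respect to $\nu^2$ is therefore the integral of the diagonal Green function, $\int_0^LF\,d\sigma/2w$. With $P(0)=0$, we obtain
\begin{align}
P_B(\nu)&=\int_0^\nu dx\,\frac{L(x^2+\omega^2)-\omega\cJ}{\sqrt{(x^2+\delta^2)(x^2+\omega^2)}}\,,\nonumber\\
P_F(\nu)&=\int_0^\nu dx\,\frac{L\big(x^2+\frac{\omega^2+1}4\big)-\frac12\omega\cJ}{\sqrt{(x^2+\Omega_-^2)(x^2+\Omega_+^2)}}\,. \label{P}
\end{align}

At the ends $F'=0$, and
\begin{equation}
F_B(0)=F_B(L)=\nu^2+\omega^2\,,\qquad F_F(0)=\nu^2+\Omega_-^2\,,\qquad F_F(L)=\nu^2+\Omega_+^2\,.
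\end{equation}
For each problem, take the solution with unit initial data obeying the left boundary condition, and evaluate the right boundary condition on it. The results are
\begin{align}
\Delta_{\rm AdS}&=\frac{\sinh(L\sqrt{1+\nu^2})}{\sqrt{1+\nu^2}}\,,&
\Delta_N&=\sqrt{\frac{\nu^2(\nu^2+\delta^2)}{\nu^2+\omega^2}}\,\sinh P_B\,,\nonumber\\
\Delta_F&=\sqrt{\frac{\nu^2+\Omega_-^2}{\nu^2+\Omega_+^2}}\,\cosh P_F\,,&
\Delta_D&=\sqrt{\frac{\nu^2+\omega^2}{\nu^2(\nu^2+\delta^2)}}\,\sinh P_B\,.
\end{align}
These are entire functions of $\nu^2$ whose zeros are the eigenvalues. The complete spectrum is
\begin{equation}
\begin{array}{lcl}
{\rm AdS}_5 & 4\ \times & \sqrt{1+(n\pi/L)^2}\quad(n\ge1)\\[2pt]
S^3 & 3\ \times & 0\,,\ \ \delta\,,\ \ \Omega^B_n\quad(n\ge2)\\[2pt]
(\theta,\phi) & 1\ \times & 0\,,\ \ \Omega^B_n\quad(n\ge2)\\[2pt]
{\rm fermions} & 8\ \times & \Omega_-\,,\ \ \Omega^F_n\quad(n\ge1)
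\end{array} \label{spec}
\end{equation}
where $\Omega_n^B>\omega$ and $\Omega^F_n>\Omega_+$ solve
\begin{equation}
P_B(i\Omega^B_n)=i\pi n\,,\qquad P_F(i\Omega^F_n)=i\pi(n+\tfrac12)\,.
\end{equation}
All the frequencies are real, so the string is linearly stable for every $J$.

\subsection{The energy}

The energy of the Fock vacuum at fixed $J/g$ is $E=E_{\rm cl}(J)+E_1+O(1/g)$. As usual \cite{FT}, $E_1$ is the graded sum of the zero-point energies, which we define with a common cutoff on the frequency,
\begin{equation}
E_1=\lim_{\varepsilon\to0}\ \frac12\sum(-1)^F\,\Omega\,e^{-\varepsilon\Omega}\,. \label{def}
\end{equation}
Consider
\begin{equation}
\Delta(\nu)=\frac{\nu^4}{\nu^2+\omega^2}\,\frac{\Delta_{\rm AdS}^4\,\Delta_N^3\,\Delta_D}{\Delta_F^8}\,.
\end{equation}
The denominator $\nu^2+\omega^2$ removes the forbidden Dirichlet mode. The factor $\nu^4$ only adds zero frequencies, which do not contribute to (\ref{def}).

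At large $\nu$ one has $P=L\nu+\frac1{2\nu}\int_0^LW\,d\sigma+O(\nu^{-3})$. Since $\int_0^L(1+W_B-2W_F)\,d\sigma=0$,
\begin{equation}
L\sqrt{1+\nu^2}+P_B-2P_F=O(\nu^{-3})\,, \label{uvfin}
\end{equation}
and hence $\Delta=1+O(\nu^{-2})$. Writing the sum in (\ref{def}) as a contour integral and rotating the contour to imaginary frequencies, we get
\begin{equation}
E_1=-\lim_{\varepsilon\to0}\int_0^\infty\frac{d\nu}{2\pi}\,\nu\cos(\varepsilon\nu)\,\partial_\nu\ln\Delta=\int_0^\infty\frac{d\nu}{2\pi}\ln\Delta\,.
\end{equation}
The algebraic part of $\Delta$ is
\begin{equation}
\frac{\nu^6(\nu^2+\delta^2)(\nu^2+\Omega_+^2)^4}{(\nu^2+1)^2(\nu^2+\omega^2)^2(\nu^2+\Omega_-^2)^4}\,,
\end{equation}
and it is integrated with $\int_0^\infty\ln(1+A^2/\nu^2)\,d\nu=\pi A$. We arrive at
\begin{equation}
E_1=1-\omega+\frac{\sqrt{\omega^2-1}}2+\frac2\pi\int_0^\infty d\nu\,\ln\frac{\sinh(L\sqrt{1+\nu^2})\,\sinh P_B(\nu)}{\cosh^2P_F(\nu)}\,. \label{E1}
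\end{equation}
This holds for every $J/g$. By section 4.1, $E_{\rm cl}+E_1-J$ is the value of $E-J$ for all the 256 states.

\subsection{Short and long strings}

For $k\to0$ at fixed $\nu/\omega$, (\ref{P}) gives $P_B=L\nu$ and $P_F=L\nu[1+(4\nu^2+\omega^2)^{-1}]$ up to $O(k^4)$. Let $\Omega_0=\pi/L\simeq\omega-k/4$. Up to $O(k^3)$, the AdS$_5$ frequencies are $n\Omega_0+k/2n$, and
\begin{equation}
\Omega_n^B=n\Omega_0\,,\qquad\Omega_n^F=(n+\tfrac12)\Omega_0+\frac k8\Big(\frac1n+\frac1{n+1}\Big)\,.
\end{equation}
The sum (\ref{def}) becomes $2E_1=-\Omega_0+k+3\delta-8\Omega_-$, that is,
\begin{equation}
E_1=-\omega+2-\frac1{8\omega}+O(\omega^{-3})\,.
\end{equation}
The first term shifts $J$ to $J-1$ in $E_{\rm cl}\simeq\lambda^{1/4}\sqrt J$. This is the correct Regge intercept of the open superstring, and it tests the conditions (\ref{bcuv}). The bottom of the multiplet lies four units lower, at $\lambda^{1/4}\sqrt{J-1}-2$. The constant $-2$ agrees with the one found from the giant graviton correlator in Ref.~\cite{AVZ}.

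For $\delta\to0$, we write the numerators in (\ref{P}) as $L(x^2+\delta^2)+C_B$ and $L(x^2+\Omega_-^2)+C_F$, where
\begin{equation}
C_B=L-\omega\cJ=2+O(L\delta^2)\,,\qquad C_F=\tfrac\omega2(L-\cJ)=1+O(L\delta^2)\,.
\end{equation}
If we put $\delta=0$, $C_B=2$ and $C_F=1$ at fixed $L$, the derivative of the left side of (\ref{uvfin}) vanishes identically. The region $\nu>1$ therefore contributes only $O(L\delta^2)$ to (\ref{E1}).

For $\nu<1$, we subtract $2/\sqrt{x^2+\delta^2}$ and $1/\sqrt{x^2+\Omega_-^2}$ from the two integrands in (\ref{P}). Each remainder differs from its value at $\delta=0$ by $O(L\delta^2)$ times the subtracted term. With $\mu=\sqrt{1+\nu^2}$, this gives
\begin{align}
P_B&=2\,{\rm arcsinh}\frac\nu\delta+L(\mu-1)-2\ln\frac{1+\mu}2+O(L^2\delta^2)\,,\nonumber\\
P_F&={\rm arcsinh}\frac\nu{\Omega_-}+L(\mu-1)-\ln\frac{1+\mu}2+O(L^2\delta^2)\,.
\end{align}
For $\nu<\delta$ the first term gives $P_B$ with a relative error $O(L\delta^2)$. Using $e^L\Omega_-^2/\delta^2=1+O(L\delta^2)$, the logarithm in (\ref{E1}) becomes
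\begin{equation}
\frac12\ln\Big(1+\frac{\delta^2}{\nu^2}\Big)-\ln\Big(1+\frac{\Omega_-^2}{\nu^2}\Big)+O(L^2\delta^2)\,.
\end{equation}
Hence
\begin{equation}
E_1=\frac32\,\delta+O(L^2\delta^2)\simeq\frac6e\,e^{-J/4g}\,. \label{long}
\end{equation}
It vanishes at $J=\infty$, as (\ref{EB}) demands. It is positive, and its exponent is half of the one in (\ref{cl}).

\section{Zero mode dynamics of long strings}

The corrections (\ref{cl}) and (\ref{long}) become comparable when
\begin{equation}
q=64\,g^2\,e^{-2-J/2g} \label{q}
\end{equation}
is of order one, that is, for $J\simeq4g\ln g$. The cause is the three soft modes of frequency $\delta$, which move the two ends relative to each other on $S^3$. We now take $g\to\infty$ with $q$ fixed, and treat the positions ${\bf n}_L,{\bf n}_R$ of the ends as collective coordinates. Apart from $0$, $\delta$ and $\Omega_-$, all the frequencies in (\ref{spec}) exceed one, so the other modes can be integrated out.

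\subsection{The effective Hamiltonian}

An isolated end has $\cos\theta=1/\cosh\sigma$. Its Lagrangian is $g\int_0^\infty\cos^2\theta\,d\sigma\ \dot{\bf n}^2=g\,\dot{\bf n}^2$, which gives the kinetic energy $-\nabla^2/4g$ on $S^3$. Its eight fermion zero modes are the broken supercharges \cite{Minahan,Bak}. They commute with the Hamiltonian, and at leading order also with ${\bf n}$. The Hilbert space is thus $\mathbb C^{16}\otimes L^2(S^3)$, with the Hamiltonian acting on the second factor.

The harmonics with $1-\nabla^2=n^2$ give $16n^2$ states. This is the tower (\ref{EB}), as anticipated in Ref.~\cite{HM2}. The BPS energy $E_B(n)\simeq2g+n^2/4g$ agrees with the kinetic term and fixes the additive constant.

To find the interaction, hold ${\bf n}_L$ and ${\bf n}_R$ fixed. In the middle of the string, ${\bf Y}=\cos\theta\,{\bf n}$ is small and obeys ${\bf Y}''={\bf Y}$. Matching to the tails of the two ends gives
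\begin{equation}
{\bf Y}=2e^{-\sigma}{\bf n}_L+2e^{\sigma-L}{\bf n}_R\,,\qquad L=\cJ+2\,.
\end{equation}
The Virasoro constraint $\omega^2(1-{\bf Y}^2)+{\bf Y}'^2=1$ then yields
\begin{equation}
\omega^2-1={\bf Y}^2-{\bf Y}'^2=16\,e^{-L}\,{\bf n}_L\cdot{\bf n}_R\,.
\end{equation}
Integrating $d(E-J)=(\omega-1)\,dJ$ from $J=\infty$, we obtain the potential $-16g\,e^{-L}{\bf n}_L\cdot{\bf n}_R$. For ${\bf n}_L={\bf n}_R$ this is (\ref{cl}), and for ${\bf n}_L=-{\bf n}_R$ it is the leading correction for the stretched string of Ref.~\cite{CB}. Altogether,
\begin{equation}
E-J=4g+\frac1{4g}\Big[\,2-\nabla_L^2-\nabla_R^2-q\,{\bf n}_L\cdot{\bf n}_R\Big]\,. \label{H}
\end{equation}

The other terms are estimated by power counting, with $\dot{\bf n}\sim1/g$ and $e^{-L}\sim1/g^2$. Loop corrections to the potential, and interactions containing the fermion zero modes, are of order $e^{-L}$. The higher-derivative terms $g\,\dot{\bf n}^4$, the retardation terms $g\,e^{-L}\dot{\bf n}^2$ and the double exchange $g\,e^{-2L}$ are of order $g^{-3}$. So (\ref{H}) holds up to $O(g^{-2})$ times powers of $\ln g$. Each of its eigenstates comes with 256 fermionic states.

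The ground state of (\ref{H}) is nondegenerate and hence invariant under $SO(4)$. An invariant wave function can be written as $f(z)/\sin2z$, where ${\bf n}_L\cdot{\bf n}_R=-\cos2z$. With $E-J=4g+b/8g$, the eigenvalue problem is
\begin{equation}
f''+(b-2q\cos2z)f=0\,,\qquad f(0)=f(\pi/2)=0\,.
\end{equation}
This is the Mathieu equation, and its eigenvalues are the characteristic values $b_{2n}(q)$ \cite{DLMF}. Therefore
\begin{equation}
E-J=4g+\frac{b_{2n}(q)}{8g}\,,\qquad n=1,2,\ldots\,, \label{mathieu}
\end{equation}
where $n=1$ gives the lowest 256 states.

For large $q$, $b_2=-2q+6\sqrt q-\frac54+\cdots$. The first two terms reproduce (\ref{cl}) and (\ref{long}). The level spacing $2\delta$ also agrees with the singlet excitations of the three soft modes in (\ref{spec}).

For small $q$, $b_2=4-q^2/12+\cdots$, so that
\begin{equation}
E-J=4g+\frac1{2g}-\frac{q^2}{96g}+\cdots=2E_B(1)-\frac{128}{3e^4}\,g^3e^{-J/g}+\cdots\,. \label{small}
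\end{equation}
The classical correction has disappeared, because ${\bf n}_L\cdot{\bf n}_R$ averages to zero once the ends spread over $S^3$.

\subsection{Comparison with the L\"uscher formula}

We can test (\ref{small}) against the reflection matrix of the spin chain \cite{HM2,ABR}. For the state $YZ^JY$, which is one of the 256, the leading correction is given in Ref.~\cite{CY} as
\begin{equation}
\delta E=-\sum_{Q\ge1}\int_0^\infty\frac{dp}{2\pi}\ln(1+{\cal Y}_Q)\,,\qquad{\cal Y}_Q=M_Q^2\,R_Q(p)R_Q(-p)\,e^{-2J\tilde E_Q}\,.
\end{equation}
The mirror energy is $\tilde E_Q=2\,{\rm arcsinh}(\sqrt{Q^2+p^2}/4g)$. The spectral parameters are
\begin{equation}
z^\pm=\frac{p+iQ}{4g}\Big(\sqrt{1+\frac{16g^2}{Q^2+p^2}}\pm1\Big)\,,\qquad x_B=\frac i{2g}\Big(1+\sqrt{1+4g^2}\Big)\,.
\end{equation}
Equations (58) and (62)--(65) of that paper read
\begin{align}
M_Q&=\frac{2Q(z^++z^-)(x_B^2-1)\big(x_B^2(z^-)^2+(z^+)^2\big)}{(z^+-z^-)(x_B-z^+)(x_B-z^-)(1+x_Bz^+)(1+x_Bz^-)}\,,\nonumber\\
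R_1&=-\Big(\frac{z^-}{z^+}\Big)^2\frac{x_B^2-(z^-)^2}{x_B^2-(z^+)^2}\prod_\pm\frac{x_B+1/z^\pm}{x_B-1/z^\pm}\ \Sigma(z,-z)\,\Sigma(B,-z)^2\,,\nonumber\\
R_2&=R_1(z_1)R_1(z_2)\,S(-z_1,z_2)\,,\nonumber\\
S(x,y)&=\frac{(x^+-y^-)(1-1/x^-y^+)}{(x^--y^+)(1-1/x^+y^-)}\,\Sigma(x,y)^{-2}\,.
\end{align}
Here $(-z)^\pm=-z^\mp$ and $B^\pm=\pm x_B$. The constituents of the bound state obey $z_1^-=z^-$, $z_1^+=z_2^-$ and $z_2^+=z^+$. The bulk dressing factor $\Sigma$ is given by
\begin{equation}
\ln\Sigma(x,y)=\Phi(x^+,y^+)-\Phi(x^+,y^-)-\Phi(x^-,y^+)+\Phi(x^-,y^-)\,,
\end{equation}
with $\Phi$ antisymmetric.

The terms of order $1/g$ at fixed $q$ come from $p\sim1/g$. Put $r=2gp/Q$ and $\xi=-ir$. Then $z^\pm=ie^{s_\pm}$ and $x_B=ie^{s_B}$, with $2g\sinh s_\pm\simeq\xi\pm Q/2$ and $2g\sinh s_B=1$. For $Q=1$, the last factor in the numerator of $M_Q$ starts at third order, through $s_B+s_--s_+\simeq\frac12s_Bs_+s_-$. We find
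\begin{equation}
M_1=-\frac{32g^2}{\frac94-\xi^2}\,,\qquad M_2=\frac{256g^4}{\xi^2(4-\xi^2)}\,.
\end{equation}

Let $\ell=-ig(x+1/x-y-1/y)$. Away from $xy=1$, the strong coupling phase is $\Phi=\ell\ln(1-1/xy)$, up to functions of a single variable \cite{AFS}. For $x$ near $i$ and $y$ near $-i$, we use the double Cauchy integral of Ref.~\cite{DHM}, whose kernel is $\ln[\Gamma(1+\ell)/\Gamma(1-\ell)]$. Locally the two integrals project onto the part analytic for ${\rm Re}\,\ell>0$, which is $\ln\Gamma(1+\ell)$. The remainder is smooth. It is fixed by matching to the previous form at $|\ell|\gg1$, where $1-1/xy\simeq\ell/2g$. Thus
\begin{equation}
\Phi=\ln\Gamma(1+\ell)+\ell-\ell\ln2g+{\rm const}\,.
\end{equation}
For $Q=1$ particles this gives
\begin{equation}
\Sigma(z_1,-z_2)=\frac{\xi_1+\xi_2}{1+\xi_1+\xi_2}\,,\qquad\Sigma(B,-z)=\frac{4g}{e\,(\xi+\frac32)}\,.
\end{equation}
The rational part of $R_1$ is $(\frac94-\xi^2)(\xi+\frac12)/[16g^2(\xi-\frac12)]$. The constituents of $R_2$ have $\xi_{1,2}=\xi\mp\frac12$, and $S(-z_1,z_2)=4\xi^2/(4\xi^2-1)$. Hence
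\begin{equation}
R_1=e^{-2}\frac{\xi(\frac32-\xi)}{(\xi-\frac12)(\frac32+\xi)}\,,\qquad R_2=-e^{-4}\frac{\xi(2-\xi)}{(1+\xi)(2+\xi)}\,.
\end{equation}

With $\tilde E_Q\simeq Q/2g$, all the dependence on $g$ and $J$ combines into (\ref{q}):
\begin{equation}
{\cal Y}_1=\frac{q^2\,r^2}{4(r^2+\frac14)(r^2+\frac94)^2}\,,\qquad{\cal Y}_2=\frac{q^4}{256\,r^2(r^2+1)(r^2+4)^2}\,.
\end{equation}
For $Q=1$ we expand the logarithm and use $dp=dr/2g$ and $\int_0^\infty{\cal Y}_1\,dr=\pi q^2/96$. The contribution is $-q^2/384g$.

For $Q=2$, the double pole ${\cal Y}_2\simeq(q^2/64r)^2$ describes the one-particle exchange of Ref.~\cite{CY}. With $dp=dr/g$, it contributes $-q^2/128g$. Higher $Q$ carry higher powers of $e^{-J/2g}$. The total is
\begin{equation}
\delta E=-\frac{q^2}{384g}-\frac{q^2}{128g}=-\frac{q^2}{96g}\,,
\end{equation}
in exact agreement with (\ref{small}).

\section{Discussions}

We have quantized the finite-size string on the $Z=0$ brane with the boundary conditions of the D3-brane. The spectrum (\ref{spec}) and the energy (\ref{E1}) follow from the quadratic action with no expansion in $J/g$. The 256 states arise from Goldstinos of frequency $(\omega-1)/2$, which become zero modes only at $J=\infty$.

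The classical formula (\ref{cl}) is the leading finite-size correction only for $q\gg1$. For longer strings it is replaced by (\ref{mathieu}). This is a leading-order result of the collective coordinate expansion, whose neglected terms we have estimated by power counting and not bounded rigorously. Its two limits agree with two independent computations, the one-loop energy and the L\"uscher formula. The second agreement is also a strong coupling test of the boundary dressing factor and of its fusion.

It would be interesting to obtain the whole function $b_2(q)$ from a boundary thermodynamic Bethe ansatz. The non-singlet levels of (\ref{H}) would provide further tests, since they involve the boundary bound states with unequal $n$ at the two ends.

\begin{thebibliography}{99}
\bibitem{Beisert} N. Beisert, ``The su(2$|$2) dynamic S-matrix,'' hep-th/0511082.
\bibitem{HM1} D. M. Hofman and J. M. Maldacena, ``Giant magnons,'' hep-th/0604135.
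\bibitem{Minahan} J. A. Minahan, ``Zero modes for the giant magnon,'' hep-th/0701005.
\bibitem{PS} G. Papathanasiou and M. Spradlin, ``Semiclassical quantization of the giant magnon,'' arXiv:0704.2389.
\bibitem{HM2} D. M. Hofman and J. M. Maldacena, ``Reflecting magnons,'' arXiv:0708.2272.
\bibitem{Bak} D. Bak, ``Zero modes for the boundary giant magnons,'' arXiv:0812.2645.
\bibitem{CB} A. Ciavarella and P. Bowcock, ``Boundary giant magnons and giant gravitons,'' arXiv:1007.1674.
\bibitem{CY} D. H. Correa and C. A. S. Young, ``Finite size corrections for open strings/open chains in planar AdS/CFT,'' arXiv:0905.1700.
\bibitem{Bajnok} Z. Bajnok and L. Palla, arXiv:1010.5617; Z. Bajnok, M. Kim and L. Palla, arXiv:1311.7280.
\bibitem{Beccaria} M. Beccaria, G. V. Dunne, V. Forini, M. Pawellek and A. A. Tseytlin, arXiv:1001.4018; M. Beccaria, G. V. Dunne, G. Macorini, A. Tirziu and A. A. Tseytlin, arXiv:1009.2318.
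\bibitem{MT} R. R. Metsaev and A. A. Tseytlin, hep-th/9805028.
\bibitem{bc} N. D. Lambert and P. C. West, hep-th/9905031; M. Sakaguchi and K. Yoshida, hep-th/0403243; A. Dekel and Y. Oz, arXiv:1106.3446.
\bibitem{pp} A. Dabholkar and S. Parvizi, hep-th/0203231; V. Balasubramanian, M. Huang, T. S. Levi and A. Naqvi, hep-th/0204196.
\bibitem{FT} S. Frolov and A. A. Tseytlin, hep-th/0204226.
\bibitem{AVZ} L. F. Alday, C. Virally and X. Zhou, ``Form factors in AdS from the worldsheet,'' arXiv:2611.06679, eqs.~(3.8) and (3.9).
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, sections 28.2, 28.6 and 28.8.
\bibitem{ABR} C. Ahn, D. Bak and S.-J. Rey, ``Reflecting magnon bound states,'' arXiv:0712.4144.
\bibitem{AFS} G. Arutyunov, S. Frolov and M. Staudacher, hep-th/0406256.
\bibitem{DHM} N. Dorey, D. M. Hofman and J. M. Maldacena, hep-th/0703104.
\end{thebibliography}

\end{document}
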